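\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\del}{\partial}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\cD}{{\cal D}}
\newcommand{\cW}{{\cal W}}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}

\begin{document}

\title{No-boundary extremal surfaces in inhomogeneous inflation, to all orders in slow roll}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We express the areas of no-boundary extremal surfaces in terms of the Hartle-Hawking wavefunction, for any inflaton potential and in any dimension, allowing scalar and tensor inhomogeneities on the reheating surface. At first order in the inhomogeneities, the area for each equator is a Funk transform weighted by the wavefunction coefficients. At second order, the average over equators is also fixed by these coefficients. The response to a shape deformation of wavenumber $L$ is the graviton coefficient at angular momentum $L-1$, which extends Mezei's formula beyond de Sitter space. None of these relations uses a slow-roll expansion. In the homogeneous case we find that the previously reported $O(\epsilon)$ equality of area and action relies on two different branches of a square root. On a single branch, the real parts in four dimensions differ by $1/(3A_s)$, with $A_s$ the amplitude of the scalar spectrum.
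\end{abstract}

\section{Introduction}

Extremal surfaces encode entanglement in $AdS/CFT$ \cite{RT}, and one would like to know what they encode in cosmology. In $dS/CFT$ the boundary lies in the far future, and the boundary partition function is the wavefunction $\Psi$ of the universe \cite{Mal02}. Extremal surfaces anchored there close off in the Euclidean cap of the no-boundary geometry \cite{HH}. Their areas are complex, with real part half the de Sitter entropy, and they are interpreted as pseudo-entropies \cite{Doi,Nar22}. Replica arguments in the manner of \cite{LM} suggest that these areas are determined by $\Psi$ \cite{Nar23,Nanda}.

Goswami, Narayan and Yadav \cite{GNY} tested this in slow-roll inflation, using the homogeneous solution of \cite{Mal24}. At first order in the slow-roll parameter $\epsilon$ they found that the finite parts of the area and of $\log\Psi$ agree in four dimensions, and that the real parts agree in three. They left inhomogeneous perturbations as an open problem. It was later noted that their area appears to depend on the time contour \cite{Nar26}.

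Other progress concerns pure de Sitter space or the wavefunction alone. First laws of pseudo-entropy have been obtained around $dS_3$ \cite{Fujiki,AADM2}. Mezei's formula for deformed spheres \cite{Mezei} has been extended to pure de Sitter space \cite{AADM1,AADM2}. The dependence of $|\Psi|^2$ on an inhomogeneous reheating surface is known at leading order in slow roll \cite{CIM}.

In this paper we find the relation between areas and $\Psi$ for an arbitrary potential in $d+1$ dimensions, through second order in the inhomogeneities. Let $S={\rm Area}/4G$, let $a_b$ be the radius of the boundary sphere, and let $\Lambda=\ell(\ell+d-1)$ label its harmonics. For a curvature perturbation $\zeta$, the area averaged over all equators is
\be\label{headline}
\bar S=\Big(1-\frac1d\,a_b\frac{\del}{\del a_b}-\frac2d\,\Lambda\frac{\del}{\del\Lambda}\Big)\log\Psi+O(\zeta^3)\,,
\ee
where $\Lambda\del_\Lambda$ acts on the quadratic coefficients of $\log\Psi$. We also obtain the tensor counterpart of (\ref{headline}), the first-order area of each individual surface, and the dependence on the shape of the anchor. These are the new results, collected in (\ref{first})--(\ref{shape}). Two facts make them possible. The traceless Einstein equation keeps the equatorial surfaces extremal under scalar perturbations. And the Jacobi equation of these surfaces is the graviton mode equation.

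The homogeneous case of (\ref{headline}) is the no-boundary version of a known relation for field theories and holographic flows on spheres \cite{BCS,DS,GKNW}, and we claim no novelty for it. It does, however, show that the equality found in \cite{GNY} fails on a single analytic branch. We locate the discrepancy and give the corrected area, which is independent of the contour.

Sec.~\ref{sec:rev} reviews the setup. Sec.~\ref{sec:hom} treats homogeneous inflation and sec.~\ref{sec:inh} the inhomogeneous case. Sec.~\ref{sec:disc} is a Discussion. The Appendices contain the mode equations, the slow-roll coefficients, a group-theoretic calculation and an independent check.

\section{Reviewing no-boundary extremal surfaces}\label{sec:rev}

We set $8\pi G=1$, so that $S=2\pi\,{\rm Area}$. On a classical saddle,
\be\label{action}
W\equiv\log\Psi=\int\!\sqrt g\,\Big(\frac R2-\frac12(\del\phi)^2-V(\phi)\Big)+\int_{\rm bdy}\!\sqrt h\,K\,.
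\ee
The homogeneous saddle is $ds^2=d\tau^2+a(\tau)^2d\Omega_d^2$, with $d\ge2$. Here $\tau$ runs along a complex contour from the no-boundary point $\tau=0$, where $a\simeq\tau$ and $\phi'=0$, to the boundary $\tau_b$, where $(a,\phi)=(a_b,\phi_b)$. Lorentzian evolution corresponds to imaginary $d\tau$. With $H=a'/a$,
\be\label{bg}
a'^2=1+\frac{a^2(\phi'^2-2V)}{d(d-1)}\,,\qquad H'=-\frac1{a^2}-\frac{\phi'^2}{d-1}\,,\qquad \phi''+dH\phi'=V_\phi\,.
\ee

A maximal subregion is a hemisphere of an equatorial slice $S^{d-1}\subset S^d$. Its edge is a great sphere $E\simeq S^{d-2}$, which we call an equator. The surface swept out by $E$ along the contour is fixed by a rotation, and is therefore extremal. If $\Omega_d$ is the volume of the unit $S^d$, then $2\pi\Omega_{d-2}=(d-1)\Omega_d$, and this surface has
\be\label{S0}
S_0=(d-1)\Omega_d\int_0^{\tau_b}a^{d-2}\,d\tau\,.
\ee

We follow one saddle, and the surface that is continuously connected to (\ref{S0}). We assume that the saddle is non-degenerate. This means that it depends smoothly on the boundary data, and that the regular mode functions defined below do not vanish at $\tau_b$. For scalar perturbations we also assume that $\phi$ rolls: $\phi''(0)\neq0$, and $\phi'\ne0$ on the rest of the contour. The boundary need not be at late times.

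We write $\lan\cdot\ran$ for the average over the unit $S^d$, $\lan\cdot\ran_E$ for the average over $E$, and a bar for the average over all equators. Finally,
\be
D\equiv a_b\frac{\del}{\del a_b}\Big|_{\phi_b}\,,\qquad \cD\equiv1-\frac1dD-\frac2d\,\Lambda\del_\Lambda\,,\qquad \Lambda_\ell\equiv\ell(\ell+d-1)\,.
\ee

\section{Homogeneous inflation, exact areas}\label{sec:hom}

Eliminating $V$ with the first equation in (\ref{bg}), and then using the second, gives
\be
W_0=\Omega_d\int a^d\big[d(d-1)H^2-\phi'^2\big]d\tau=(d-1)\Omega_d\int\big[(a^dH)'+a^{d-2}\big]d\tau\,.
\ee
The Hamilton-Jacobi relation is $DW_0=d(d-1)\Omega_d\,a^dH|_{\tau_b}$. Hence
\be\label{zeroth}
S_0=W_0-(d-1)\Omega_d\,a^{d-1}a'\big|_{\tau_b}=\Big(1-\frac Dd\Big)W_0\,.
\ee
So $\Re S_0=\Re W_0$ holds only where the no-boundary probability is stationary in $a_b$.

In slow roll it is not stationary. At leading order $\Re W_0\propto V(\phi_*)^{-(d-1)/2}$, where $\phi_*$ is the inflaton value at which the sphere crosses the horizon \cite{Janssen,Mal24}. The slow-roll equations give $D\phi_*=(d-1)V_\phi/2V$. With $\epsilon=V_\phi^2/2V^2$ at $\phi_*$, we get $D\,\Re W_0=-\frac12(d-1)^2\epsilon\,\Re W_0$. At late times and to first order in slow roll, therefore,
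\be\label{gap}
\Re S_0=\Big(1+\frac{(d-1)^2}{2d}\,\epsilon\Big)\Re W_0\,.
\ee
The relative difference is $\epsilon/4$ in $dS_3$ and $2\epsilon/3$ in $dS_4$.

\subsection{The $dS_4$ area at $O(\epsilon)$}

Since (\ref{gap}) conflicts with \cite{GNY}, we check it directly. Let $l^2=3/V(\phi_*)$, and let $S_h=4\pi^2l^2=\pi l^2/2G$ be half the de Sitter entropy. Put $r=a/l$ and $u=\sqrt{1-r^2}$. The solution of \cite{Mal24} is $\phi=\phi_*+\sqrt{2\epsilon}\,\tilde\varphi$ and $d\tau=l(1+\epsilon\beta)\,dr/u$, where
\be\label{beta}
\tilde\varphi=\frac1{1+u}-\log(1+u)-\frac{i\pi}2\,,\qquad
\beta=\frac{1-u^2}{u^2}\,\tilde\varphi-\frac{(1-u)^2(2+u)^2}{6u^2(1+u)^2}\,.
\ee
The contour runs from $u=1$ to $u_c=-i\sqrt{r_c^2-1}$, with $r_c=a_b/l$. The area is $S_0=S_h\int_{u_c}^1(1+\epsilon\beta)\,du$. Differentiation shows that $\beta=-dF/du$, with
\be
F=\frac{7-3i\pi}6\,u-\frac{2+3i\pi}{6u}+\frac{2}{3u(1+u)}-\Big(u+\frac1u\Big)\log(1+u)\,.
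\ee
The function $F$ is single-valued around $u=0$. The area is thus the same for all contours that do not wind around $u=-1$, including the contour through $-EAdS$ considered in \cite{Nar26}. We have $F(1)=\frac76-\log4-i\pi$ and $F(u_c)\simeq-1+ir_c(\log r_c-\frac76)$. Dropping terms that vanish at large $r_c$,
\be\label{S4}
S_0=S_h\Big[1+ir_c+i\epsilon r_c\Big(\log r_c-\frac76\Big)+\epsilon\Big(\log4-\frac{13}6+i\pi\Big)\Big]\,.
\ee

The finite term in \cite{GNY} has $-\frac72$ in place of $-\frac{13}6$. To see why, note that $F=\frac{2-3i\pi}{6u}-\frac53+O(u)$. The cap therefore contributes the finite part $\log4-\frac{17}6+i\pi$, and the Lorentzian region contributes $+\frac23$. In \cite{GNY} the Lorentzian integrand has $u=-i\sqrt{r^2-1}$ inside $\beta$, but $u=+i\sqrt{r^2-1}$ in the measure $dr/u$. This turns $+\frac23$ into $-\frac23$. Using the second branch in both places would give the conjugate saddle, which has the same real part as (\ref{S4}).

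The action in \cite{Mal24,GNY} does follow from (\ref{S4}). By (\ref{zeroth}), $W_0=S_0+S_h\,r^2u(1-\epsilon\beta)$ at the boundary. Since $\Im\beta\simeq4/(3r^3)$, the finite $O(\epsilon)$ coefficient of $W_0/S_h$ is $\log4-\frac72+i\pi$, as found there.

That value belongs to a slightly complex $\phi_b$, because $\Im\tilde\varphi\simeq-2/(3r^3)$. Making $\phi_b$ real shifts $W_0$ by $-\Omega_3a^3\phi'\,\delta\phi_b=\frac23\epsilon S_h$, and shifts $S_0$ only by $O(r_c^{-2})$. For real boundary data we obtain
\be\label{gap4}
\Re W_0=S_h\Big[1+\epsilon\Big(\log4-\frac{17}6\Big)\Big]\,,\qquad \Re S_0-\Re W_0=\frac23\,\epsilon S_h=\frac1{3A_s}\,,
\ee
where $A_s=1/(8\pi^2\epsilon l^2)$. This confirms (\ref{gap}). It also shows what survives of the matching: at this order $\Re W_0$ equals the real area of the cap alone.

\section{Inhomogeneous inflation, exact areas}\label{sec:inh}

Let the boundary be the reheating surface $\phi=\phi_b$, with metric
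\be
h_{ij}=a_b^2\,e^{2\zeta}\,(e^\gamma)_{ij}\,.
\ee
Here $\gamma$ is transverse and traceless on the unit sphere, and is present for $d\geq3$. Both fields are expanded in harmonics with $\ell\ge2$. The mean of $\zeta$ is absorbed in $a_b$. The remaining metric perturbations are boundary diffeomorphisms, which amount to deforming $E$. The wavefunction is
\be\label{Wexp}
W=W_0+\frac12\sum_{\ell}\Big[\psi_s(\Lambda_\ell)\lan\zeta_\ell^2\ran+\psi_t(\Lambda_\ell)\lan\gamma_\ell^2\ran\Big]+\ldots\,,\qquad \gamma^2\equiv\gamma_{ij}\gamma^{ij}\,.
\ee
The coefficients come from the regular solutions of ordinary differential equations in which $\Lambda$ is a parameter. These equations, given in (\ref{teq}) and (\ref{system}), define them for non-integer $\ell$ as well.

Write the area as $S=S_0+S_1+S_2+\ldots$ in powers of $(\zeta,\gamma)$. Let $a,b$ be indices tangent to $E$. We will show that for every equator
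\be\label{first}
S_1=\sum_\ell\Big[\frac{\psi_s(\Lambda_\ell)-d\,DW_0}{\Lambda_\ell-d}\,\lan\zeta_\ell\ran_E-2(d-1)\frac{\psi_t(\Lambda_\ell)}{\Lambda_\ell}\,\lan(\gamma_\ell)^a{}_a\ran_E\Big]\,,
\ee
and that on average
\begin{align}\label{second}
\bar S_2=\frac12\sum_\ell\Big\{\cD\psi_s\,\lan\zeta_\ell^2\ran+\Big(&\cD\psi_t-\frac{4(d-2)(d+1)}{d(d+2)}\,\del_\Lambda\psi_t\nonumber\\
&-4(d-1)\sum_{L<\ell}w_{\ell L}\,\psi_t[\Lambda_\ell,\Lambda_\ell,\Lambda_{L-1}]\Big)\lan\gamma_\ell^2\ran\Big\}\,.
\end{align}
The square bracket is a second divided difference, $\psi[x,x,y]=\big(\psi'(x)-\frac{\psi(x)-\psi(y)}{x-y}\big)/(x-y)$. The weights $w_{\ell L}\geq0$, defined in sec.~\ref{sec:tensor}, are pure numbers that do not depend on the cosmology. Since $\bar S_1=0$, equations (\ref{zeroth}) and (\ref{second}) contain (\ref{headline}).

Finally, take the homogeneous background with $d\ge3$, and displace the anchor normally to $E$ by the small angle $y=\sum_Ly_L$, expanded in harmonics on $S^{d-2}$. Then
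\be\label{shape}
S-S_0=-2(d-1)\sum_{L\ge0}\psi_t(\Lambda_{L-1})\,\lan|y_L|^2\ran_E+O(y^3)\,.
\ee

We begin with a reduction that applies to both kinds of perturbation. Choose a gauge in which the boundary stays at $\tau_b$ and carries the prescribed data. Then $S_2$ has a part quadratic in the first-order fields, and a part linear in the second-order fields.

After averaging over $E$, the quadratic part is an $O(d+1)$-invariant form. It has no cross terms between different $\ell$, or between scalars and tensors, so we may treat one harmonic at a time. The linear part becomes an invariant linear functional. It sees only the homogeneous component of the second-order fields, which is a shift of $a$, $\phi$ and the lapse. This shift is determined by varying those three functions in the action, expanded to quadratic order in the harmonic. We will not need to solve for it.

\subsection{Scalar perturbations}\label{sec:scalar}

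Let $\hat g$ be the unit round metric, and $\nabla$ its connection. Scalar perturbations can be written as
\be\label{ansatz}
ds^2=N^2d\tau^2+e^{2\sigma}\hat g_{ij}(dx^i+\nabla^ib\,d\tau)(dx^j+\nabla^jb\,d\tau)\,.
\ee
We set $N=N_0(1+\alpha)$, $e^\sigma=ae^\zeta$, $B=a^2b$, and perturb the inflaton by $\chi$. The background has $N_0=1$. As recalled in Appendix~\ref{app:modes}, the traceless Einstein equation is
\be\label{traceless}
a^{d-2}\big[\alpha+(d-2)\zeta\big]=(a^{d-2}B)'\,,
\ee
and the wavefunction coefficient satisfies, at the boundary,
\be\label{psis}
\big(\psi_s-d\,DW_0\big)\,\zeta=(d-1)\Omega_d\,(\Lambda-d)\,a^{d-2}B\,.
\ee

\paragraph{First order.} The area does not feel the displacement of the surface at this order. So $S_1=(d-1)\Omega_d\int a^{d-2}\lan\alpha+(d-2)\zeta\ran_E\,d\tau$. By (\ref{traceless}) this is the boundary term $(d-1)\Omega_d\,a^{d-2}\lan B\ran_E$. Using (\ref{psis}) gives the scalar part of (\ref{first}).

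\paragraph{The surface does not move.} Displace the coordinate surface swept out by $E$ through a normal angle $y^i$, with compact support in $0<\tau<\tau_b$. The terms in the area element that are linear in both $y$ and the perturbation are
\be
a^{d-2}\Big[y^i\nabla_i\big(\alpha+(d-2)\zeta\big)+y'^i\nabla_iB\Big]\,.
\ee
Integrate the last term by parts. The result vanishes by the normal gradient of (\ref{traceless}). Hence the first-order mean curvature is zero, and the coordinate surface gives the extremal area correctly through second order.

Its area element is $e^{(d-2)\sigma}\big(N^2+e^{2\sigma}|\nabla_\perp b|^2\big)^{1/2}$. Averaging over $E$ makes the normal two-plane at each point uniformly distributed, so that $|\nabla_\perp b|^2\to\frac2d(\nabla b)^2$. To second order,
\be\label{Sbar}
\bar S=(d-1)\int d\tau\,d^dx\sqrt{\hat g}\,\Big[Ne^{(d-2)\sigma}+\frac{e^{d\sigma}}{d\,N}(\nabla b)^2\Big]\,.
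\ee

\paragraph{Second order.} Write the Ricci tensor of $\hat g$ as $(d-1)k\,\hat g$, keeping $k=1$ as a marker. With $\Sigma=\sigma'-\nabla b\cdot\nabla\sigma$, the action (\ref{action}) for the metric (\ref{ansatz}) is
\begin{align}\label{ADM}
W=\frac12\int d\tau\,d^dx\sqrt{\hat g}\,\Big\{&Ne^{(d-2)\sigma}\Big[(d-1)\big(dk-2\nabla^2\sigma-(d-2)(\nabla\sigma)^2\big)-(\nabla\phi)^2\Big]\nonumber\\
&+\frac{e^{d\sigma}}N\Big[d(d-1)\Sigma^2-2(d-1)\Sigma\nabla^2b+(\nabla^2b)^2-(\nabla_i\nabla_jb)^2\Big]\nonumber\\
&-\frac{e^{d\sigma}}N\big(\phi'-\nabla b\cdot\nabla\phi\big)^2-2Ne^{d\sigma}V\Big\}\,.
\end{align}
Expand to quadratic order in one harmonic and integrate over the sphere. Each pair of gradients gives a factor $\pm\Lambda$, and
\be
\lan(\nabla^2b)^2-(\nabla_i\nabla_jb)^2\ran=(d-1)k\,\lan(\nabla b)^2\ran\,.
\ee
The result is a functional $\cW$ of $(N_0,a,\phi)$ and of the mode amplitudes $(\alpha,b,\zeta,\chi)$. It is polynomial in $k$ and $\Lambda$, and it has two properties that can be read off from (\ref{ADM}).

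First, $k$ occurs in just two terms, and these are the two terms of (\ref{Sbar}):
\be\label{kder}
k\,\del_k\cW=\frac d2\,\bar S\,.
\ee
Second, $\cW\to\lambda^d\cW$ under $(a,b,k,\Lambda)\to(\lambda a,\lambda^{-2}b,\lambda^2k,\lambda^2\Lambda)$.

Differentiate this scaling at $\lambda=1$, on the solution that includes the homogeneous second-order shift. The variations of $a$ and $b$ leave only a boundary term. It equals $DW$ at $\tau_b$, and it vanishes like $\tau^{d-1}$ at the no-boundary point. Thus
\be\label{euler}
DW+2k\,\del_k\cW+2\Lambda\,\del_\Lambda\cW=d\,W\,.
\ee
The regular mode is a stationary point of the quadratic action for non-integer $\ell$ too (Appendix~\ref{app:modes}). The explicit derivative $\del_\Lambda\cW$ is therefore the derivative of the on-shell value, namely $\frac12\del_\Lambda\psi_s\lan\zeta_\ell^2\ran$. Combining (\ref{kder}) and (\ref{euler}) gives $\bar S=\cD W$, which is the scalar part of (\ref{second}).

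\subsection{Shape deformations and tensor perturbations}\label{sec:tensor}

Now let $d\ge3$. Take the spatial metric $a^2\exp[f(\tau)Q]$, where $Q$ is a transverse traceless harmonic with $-\nabla^2Q=(\Lambda_\ell-2)Q$ and $\lan Q^2\ran=1$. Its quadratic action is \cite{HalHaw}
\be\label{Wt}
\cW_2=-\frac{\Omega_d}8\int d\tau\,\Big[\frac{a^d}{N_0}f'^2+\Lambda N_0\,a^{d-2}f^2\Big]\,.
\ee
For $\ell\ge-1$, define $f_\ell$ and $t$ by
\be\label{teq}
(a^df_\ell')'=\Lambda_\ell\,a^{d-2}f_\ell\,,\qquad f_\ell\propto\tau^\ell\big(1+O(\tau^2)\big)\,,\qquad f_\ell(\tau_b)=1\,,\qquad t(\Lambda_\ell)=a^df_\ell'\big|_{\tau_b}\,.
\ee
Then $\psi_t=-\Omega_d\,t/4$. For $\ell\ge2$ and $m\geq-1$, the equation and its Wronskian give
\be\label{wr}
\int a^{d-2}f_\ell\,d\tau=\frac{t(\Lambda_\ell)}{\Lambda_\ell}\,,\qquad
\int a^{d-2}f_\ell f_m\,d\tau=\frac{t(\Lambda_\ell)-t(\Lambda_m)}{\Lambda_\ell-\Lambda_m}\,.
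\ee
The last expression becomes $\del_\Lambda t$ when $m=\ell$.

Let $i$ label the two directions normal to $E$. For a surface displaced by $y^i(\tau,x)$, the area element to second order is
\be\label{elem}
N_0a^{d-2}\Big[1+\frac f2Q^a{}_a+\frac{f^2}8\big((Q^a{}_a)^2+2Q_{ai}Q^{ai}\big)+f\,j\cdot y+\frac12\big(a^2|y'|^2+|\nabla y|^2-(d-2)|y|^2\big)\Big]\,.
\ee
We have integrated by parts along $E$, and defined $j_i=\frac12\nabla_iQ^a{}_a-\nabla^aQ_{ai}$. The term linear in $f$, together with (\ref{wr}), gives the tensor part of (\ref{first}).

\paragraph{Shape deformations.} Set $Q=0$. For the harmonic $y_L$, the coefficient of $|y|^2$ in (\ref{elem}) involves
\be
L(L+d-3)-(d-2)=(L-1)(L+d-2)=\Lambda_{L-1}\,.
\ee
The Jacobi equation is therefore (\ref{teq}) with $\ell=L-1$. The solution $y\propto f_{L-1}$ has proper displacement $ay\propto\tau^L$, so it is the smooth one, including for $L=0$. On a smooth Jacobi field the second variation reduces to a term at the anchor, here $\frac12(d-1)\Omega_d\,t(\Lambda_{L-1})\lan|y_L|^2\ran_E$. This proves (\ref{shape}).

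\paragraph{Tensor perturbations at second order.} There are three contributions to the average.

(i) The leading term of (\ref{elem}) feels the homogeneous shift. The action (\ref{Wt}) has no explicit $k$, and it obeys the same scaling as before. So (\ref{kder}) and (\ref{euler}) apply to this term, and give $\frac12\cD\psi_t$.

(ii) For the $f^2$ term we average over normal planes. A traceless symmetric tensor has $n=\frac12(d-1)(d+2)$ components, and isotropy gives $(Q^a{}_a)^2\to2(d-2)/(dn)$ and $Q_{ai}Q^{ai}\to(d-2)/n$. Using (\ref{wr}), the contribution is
\be
(d-1)\Omega_d\,\frac{(d-2)(d+1)}{4dn}\,\del_\Lambda t\,.
\ee

(iii) The source $j$ displaces the surface. The Cartesian components of $Q$ are homogeneous polynomials of degree $\ell$, and those of $j$ have degree $\ell-1$. So $j=\sum_Lj_L$ with $L=\ell-1,\ell-3,\ldots$, and we define
\be
w_{\ell L}=\overline{\lan|j_L|^2\ran_E}\,.
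\ee
The displacement obeys $(a^dy_L')'-\Lambda_{L-1}a^{d-2}y_L=a^{d-2}f_\ell\,j_L$. The smooth solution that vanishes at the boundary is
\be
y_L=j_L\,\frac{f_\ell-f_{L-1}}{\Lambda_\ell-\Lambda_{L-1}}\,.
\ee
On shell, the $y$-dependent terms equal half the source term. By (\ref{wr}) they contribute
\be
\frac12(d-1)\Omega_d\sum_Lw_{\ell L}\;t[\Lambda_\ell,\Lambda_\ell,\Lambda_{L-1}]\,.
\ee

Adding the three contributions, with $\Omega_d\,t=-4\psi_t$, completes the derivation of (\ref{second}).

\subsection{The $dS_4$ areas at leading order in slow roll}

For $d=3$ let $\nu=\ell+1$, so that $\Lambda=\nu^2-1$. At late times and at leading order in slow roll, the coefficients take their known values \cite{Mal24,CIM}, rederived in Appendix~\ref{app:sr}:
\be\label{psisr}
\Re\psi_s=-\epsilon S_h\,\nu(\nu^2-1)\,,\qquad \Re\psi_t=-\frac{S_h}8\,\nu(\nu^2-1)\,.
\ee
Acting on these with $D$ gives terms of higher order. Also $D\,\Re W_0=-2\epsilon S_h$. Then (\ref{first}) becomes
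\be\label{S1sr}
\Re S_1=S_h\sum_\ell\Big[-\epsilon\,\frac{\nu^2+2\nu+3}{\nu+2}\,\lan\zeta_\ell\ran_E+\frac\nu2\,\lan(\gamma_\ell)^a{}_a\ran_E\Big]\,.
\ee
Different equators now have different areas.

For the second order we use $\cD[\nu(\nu^2-1)]=(\nu^2-1)/3\nu$. The second divided difference of $\nu(\nu^2-1)$ with respect to $\Lambda$ is $(\nu^2+2\nu L+1)/[2\nu(\nu+L)^2]$. Hence
\be\label{S2sr}
\Re\bar S_2=S_h\sum_\ell\Big\{-\epsilon\,\frac{\nu^2-1}{6\nu}\lan\zeta_\ell^2\ran+\Big[\frac{19\nu^2-3}{240\nu}+\sum_Lw_{\ell L}\frac{\nu^2+2\nu L+1}{4\nu(\nu+L)^2}\Big]\lan\gamma_\ell^2\ran\Big\}\,,
\ee
with the weights given in closed form in Appendix~\ref{app:w}. For $\ell=2$ the tensor bracket equals $3/10$. At fixed $a_b$, every scalar mode lowers the mean real area and every tensor mode raises it, although both lower $|\Psi|^2$.

Finally, (\ref{shape}) becomes $\Re(S-S_0)=\frac12S_h\sum_LL(L^2-1)\lan|y_L|^2\ran_E$. This is the de Sitter form of Mezei's formula \cite{Mezei,AADM1}. Appendix~\ref{app:check} tests the scalar coefficient in (\ref{S2sr}) by an independent calculation.

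\section{Discussion}\label{sec:disc}

We have shown that no-boundary extremal surface areas are determined by the wavefunction for any inflaton potential, through second order in the inhomogeneities. The area is not $\log\Psi$ itself. It follows from $\log\Psi$ by the linear operations (\ref{zeroth}) and (\ref{first})--(\ref{shape}), which make no reference to the potential. Any higher-order slow-roll calculation of $W_0$, $\psi_s$ and $\psi_t$ therefore gives the areas to the same order.

Equation (\ref{first}) is a first law of the type known around $AdS$ \cite{FGHMV,Czech} and $dS_3$ \cite{Fujiki}, now valid on a rolling background. The inhomogeneous Jacobi equation is a standard tool for second-order areas \cite{GM}. What is special here is that graviton modes solve it on every background. The derivations never use the reality properties of the contour, so they apply equally to regular holographic flows on $S^d$ with a finite cutoff.

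There are limits to what we have shown. The response to metric perturbations at second order is obtained only after averaging over equators. For a single equator the inhomogeneous second-order metric also enters, and we expect cubic wavefunction coefficients to be needed. All our statements concern classical areas on a given saddle. We have not addressed which saddle dominates, nor derived the pseudo-entropy interpretation.

\appendix

\section{The basic setup on scalar perturbations}\label{app:modes}

For the metric (\ref{ansatz}), the perturbation of the extrinsic curvature is $\delta K=d(\zeta'-H\alpha)+\Lambda B/a^2$. For $\ell\ge2$, the linearized Einstein equations consist of the traceless equation (\ref{traceless}) and the two constraints
\begin{gather}
(d-1)\Big(\zeta'-H\alpha+\frac B{a^2}\Big)=-\phi'\chi\,,\label{mom}\\
(d-1)\Big[\frac{\Lambda-d}{a^2}\,\zeta-H\,\delta K\Big]+\phi'(\chi'-\phi'\alpha)-V_\phi\chi=0\,.
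\end{gather}
The remaining equations follow from the Bianchi identities. In the gauge $B=0$, write $(\zeta,\chi)=(Z,X)$. Then $\alpha=-(d-2)Z$, and
\be\label{system}
(d-1)\big[Z'+(d-2)HZ\big]=-\phi'X\,,\qquad
\phi'X'-\phi''X=-\Big[\frac{(d-1)(\Lambda-d)}{a^2}+(d-2)\phi'^2\Big]Z\,.
\ee
The regular solution has $X\propto\tau^\ell$ and $Z\propto\tau^{\ell+2}$. A time shift $T(\tau)$ turns it into
\be
B=T\,,\qquad \zeta=Z+HT\,,\qquad \alpha=-(d-2)Z+T'\,,\qquad \chi=X+\phi'T\,.
\ee
We take $T=0$ near $\tau=0$ and $T(\tau_b)=-X/\phi'$, so that $\chi$ vanishes on the boundary.

A boundary Weyl variation changes the on-shell action by $\delta W=(d-1)\int\sqrt h\,K\,\delta\zeta$. Linearizing $\sqrt h\,K$ gives $\psi_s\zeta=d\,DW_0\,\zeta+(d-1)\Omega_d\,a^d\delta K$. At $\chi=0$, equation (\ref{mom}) gives $\delta K=(\Lambda-d)B/a^2$. This proves (\ref{psis}).

For non-integer $\ell$ we use the same formulas. Substitute them into the Euler-Lagrange expressions of the quadratic part of $\cW$, and eliminate derivatives of $Z$ and $X$ with (\ref{system}). This gives linear forms in $Z$, $X$, $T$ and the derivatives of $T$, with coefficients polynomial in $\Lambda$. They vanish at $\Lambda_2,\Lambda_3,\ldots$, and hence identically. So the mode is a stationary point for all $\Lambda$ near $\Lambda_\ell$, with on-shell value $\frac12\psi_s(\Lambda)\lan\zeta^2\ran$. The terms at $\tau=0$ vanish as positive powers of $\tau$.

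\section{Details: $dS_4$ wavefunction coefficients}\label{app:sr}

In $dS_4$, equation (\ref{teq}) is solved by $f_\ell\propto r^\ell(\nu+u)/(1+u)^\nu$. Therefore
\be
t(\Lambda_\ell)=l^2(\nu^2-1)\,\frac{r^2}{\nu+u}\,,\qquad \Re t\to l^2\,\nu(\nu^2-1)\quad\text{as }r\to\infty\,.
\ee
This gives $\Re\psi_t$ in (\ref{psisr}).

At leading order in slow roll, differentiating the inflaton equation shows that $\phi'\propto f_1$. Then (\ref{system}) gives $X\propto f_\ell$. At the boundary it also gives $2(\Lambda-3)aZ=-\phi'X\,[t(\Lambda)-t(3)]$. There $HB=\zeta-Z$ and $X\simeq-\phi'\zeta/H$, so (\ref{psis}) becomes
\be
\psi_s-3DW_0=2\Omega_3(\Lambda-3)\frac aH-\Omega_3\frac{\phi'^2}{H^2}\big[t(\Lambda)-t(3)\big]\,.
\ee
At late times $\Re(a/H)\to0$ and $\phi'^2/H^2\to2\epsilon$. Using $3D\,\Re W_0=-6\epsilon S_h$ and $\Re t(3)=6l^2$ gives $\Re\psi_s$ in (\ref{psisr}).

\section{Details: tensor weights on $S^3$}\label{app:w}

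Tensor harmonics on $S^3$ have two chiralities, which are related by a reflection and have the same weights. Take the one with $\varepsilon_{ikl}\nabla_kQ_{lj}=-\nu Q_{ij}$. It carries $SU(2)\times SU(2)$ spins $(J_1,J_2)=(\frac\ell2+1,\frac\ell2-1)$.

Use a parallel frame along the great circle, with $e_3$ tangent and $s$ the arclength. Put $q=Q_{13}+iQ_{23}$. The $(1,3)$ and $(2,3)$ components of the curl equation give $(\nabla_1+i\nabla_2)Q_{33}=\del_sq-i\nu q$. For a Fourier mode $q\propto e^{iMs}$ it follows that
\be
j_1+ij_2=-\frac i2(\nu+M)\,q\,.
\ee

Evaluating $Q$ at a point projects onto spin 2 of the diagonal $SU(2)$, and $q$ is the component with $m_1+m_2=1$. Translation along the circle has eigenvalue $M=m_1-m_2$. The sign is fixed by the left-invariant harmonic with $\ell=2$, which has curl eigenvalue $-3$ and $q\propto e^{is}$.

Isotropy gives $\overline{\lan|q|^2\ran_E}=\frac15$. The fraction of this at frequency $M$ is the squared Clebsch-Gordan coefficient
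\begin{align}
|\lan J_1m_1;J_2m_2|2,1\ran|^2&=\frac{20\,(2J_2)!\,(J_1+m_1)!\,(J_1-m_1)!}{(2J_1+1)!\,(J_2+m_2)!\,(J_2-m_2)!}\nonumber\\
&=\frac54\,\frac{(\nu^2-M^2)\big[(\nu+M)^2-4\big]}{\nu(\nu^2-1)(\nu^2-4)}\,.
\end{align}
Hence, for $L=\ell-1,\ell-3,\ldots\ge0$,
\be
w_{\ell L}=\sum_{M:\,|M|=L}\frac{(\nu+M)^2(\nu^2-M^2)\big[(\nu+M)^2-4\big]}{16\,\nu(\nu^2-1)(\nu^2-4)}\,.
\ee
For example, $w_{21}=\frac45$.

\section{Details: a check with small circles}\label{app:check}

The boundary metric with $e^{-\zeta}=\cosh\rho-\sinh\rho\;\hat e\cdot x$ is round, being the pullback of $\hat g$ by a conformal map. Its equators are small circles of the round sphere. They are displaced from great circles by an angle $\theta$ with $\overline{\theta^2}=\rho^2/2$ at leading order.

To order $\rho^2$, this $\zeta$ has mean $-3\rho^2/8$ and $\lan\zeta_1^2\ran=\rho^2/4$. Its $\ell=2$ part drops out of the average. Using $D\,\Re S_0=-2\epsilon S_h$, and continuing (\ref{S2sr}) to $\nu=2$, we predict
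\be\label{pred}
\delta\,\Re\bar S=\epsilon S_h\,\rho^2\Big(\frac34-\frac1{16}\Big)=\frac{11}{16}\,\epsilon S_h\,\rho^2\,.
\ee

We now compute the same quantity in the homogeneous geometry. In $dS_4$, the surface anchored on the small circle is a totally geodesic complex two-sphere. Its height coordinate is $cu$, where $c=\cos\theta$ at late times. In units $l=1$ its area element is $2\pi c\,du$, and on it $|\nabla\tau|^2=(1-c^2u^2)/[c^2(1-u^2)]$. The metric perturbation $2\epsilon\beta\,d\tau^2$ therefore changes $S$ by
\be
\frac{\epsilon S_h}{c}\int_{u_c}^{1/c}\beta\,\frac{1-c^2u^2}{1-u^2}\,du=\epsilon S_h\Big[\Big(1+\frac{\theta^2}2\Big)I_0+\theta^2I_1+O(\theta^4)\Big]\,.
\ee
Here $I_0=\int_{u_c}^1\beta\,du$ has real part $\log4-\frac{13}6$, by (\ref{S4}). With $v=1+u$,
\be
I_1=\int_{u_c}^1\frac{\beta u^2\,du}{1-u^2}=\Big[(1-v)\log v+\Big(\frac76-\frac{i\pi}2\Big)v+\frac1{2v}+\frac1{6v^2}\Big]_{v=1+u_c}^{v=2}\,,
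\ee
whose real part tends to $\frac{59}{24}-\log2$. The coefficient of $\theta^2$ in $\Re S$ is thus $\epsilon S_h\big(\frac{59}{24}-\frac{13}{12}\big)=\frac{11}8\epsilon S_h$. Setting $\overline{\theta^2}=\rho^2/2$ reproduces (\ref{pred}).

\end{document}
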